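\documentclass[12pt]{amsart}
\usepackage{amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bi}{\bm{\iota}}

\begin{document}
\title[Mixing and turbulence in the Bernoulli class]{Mixing and turbulence in the weak equivalence class of the Bernoulli shift}
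\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rokhlin proved that the generic measure preserving transformation is not mixing, and Foreman and Weiss proved that conjugacy of actions of an infinite amenable group is generically turbulent. Both theorems can be read as statements about the actions weakly contained in a Bernoulli shift, and we study them in this form for non-amenable groups. We show that Rokhlin's theorem is reversed for every acylindrically hyperbolic group: the generic action weakly equivalent to the Bernoulli shift is uniformly mixing, and so mixing of all orders. Moreover, every action in this weak equivalence class has infinite naive entropy.

The Foreman--Weiss theorem, on the other hand, persists. For all infinite linear groups and all acylindrically hyperbolic groups, conjugacy is generically turbulent on the actions weakly contained, or stably weakly contained, in the Bernoulli shift. This answers a question of Tucker-Drob for these groups. The main geometric ingredient is that an acylindrically hyperbolic group without nontrivial finite normal subgroups has, for each $n$, an $n$-element subset $U$ with $|FUA|\geq (n-3)|F||A|$ for all finite sets $F$ and $A$.
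\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Gamma$ is a countably infinite group, and an \emph{action} is a measure preserving action $\ba=\Gamma\curvearrowright^a(X,\mu)$ on a standard probability space. A \emph{variable} of $\ba$ is a measurable map $\alpha$ from $X$ to a finite set. For $\gamma\in\Gamma$ and finite $S\subseteq\Gamma$ we put
\[
\gamma\alpha=\alpha\circ(\gamma^{-1})^a,\qquad \alpha^S=(\gamma\alpha)_{\gamma\in S}.
\]
The action $\ba$ is \emph{weakly contained} in $\bb$, written $\ba\prec\bb$, if for all such $\alpha$ and $S$ the law of $\alpha^S$ is a limit of laws of $\beta^S$ with $\beta$ a variable of $\bb$. This notion is due to Kechris \cite{Ke10}. Actions that weakly contain each other are \emph{weakly equivalent}.

Let $\bs_\Gamma$ be the Bernoulli shift on $[0,1]^\Gamma$ and let $\bi$ be the identity action on a non-atomic space. Fix a non-atomic $(X,\mu)$. In the Polish space $A(\Gamma,X,\mu)$ of all actions on $(X,\mu)$, Tucker-Drob \cite[\S6.2]{TD15} considers the closed, conjugation invariant sets
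\[
A_0=\{\ba:\ba\prec\bs_\Gamma\},\qquad A_1=\{\ba:\ba\prec\bi\times\bs_\Gamma\}.
\]
They are ergodic theoretic counterparts of the space of tempered unitary representations. Since $\bs_\Gamma$ is weakly contained in every free action \cite{AW13}, its weak equivalence class is the set of free elements of $A_0$. This is a dense $G_\delta$ in $A_0$, so the class and $A_0$ have the same generic properties.

If $\Gamma$ is amenable then $A_0=A_1=A(\Gamma,X,\mu)$, and generic properties are a classical subject. The generic action of $\Z$ is not mixing \cite{Ro48}. The generic action of any infinite amenable group has zero entropy, and conjugacy is generically turbulent \cite{FW04}. Bowen \cite{Bo16} extended the statement about entropy to all groups, by proving that the generic action weakly equivalent to $\bs_\Gamma$ has zero Rokhlin entropy. We take up the other two statements.

An action is \emph{uniformly mixing} if for every variable $\alpha$ and every $\epsilon>0$ there is a finite $L\subseteq\Gamma$ such that
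\[
H(\alpha^F)\geq |F|\,(H(\alpha)-\epsilon)
\]
whenever $F\subseteq\Gamma$ is finite and $f^{-1}f'\notin L$ for all distinct $f,f'\in F$. Here $H$ is Shannon entropy. Uniform mixing implies mixing of all orders. For free ergodic actions of amenable groups it is equivalent to completely positive entropy \cite{RW00}, so for $\Z$ it is the Kolmogorov property. Our first theorem says that for many groups this property is generic.

Recall that a group is \emph{acylindrically hyperbolic} if it has a non-elementary acylindrical action on a hyperbolic space \cite{Os16}. Examples are the non-abelian free groups, all non-elementary hyperbolic groups, the mapping class groups of closed surfaces of positive genus, and $\operatorname{Out}(F_n)$ for $n\geq2$.

\begin{theorem}\label{thm:mix}
If $\Gamma$ is acylindrically hyperbolic, then the generic action weakly equivalent to $\bs_\Gamma$ is uniformly mixing. In particular it is mixing of all orders.
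\end{theorem}

Some hypothesis is needed: uniform mixing is meager in $A_0$ whenever $\Gamma$ has an infinite amenable normal subgroup (Remark \ref{rem:meager}).

The estimate behind Theorem \ref{thm:mix} also says something about every element of $A_0$. The \emph{naive entropy} of an action is $\sup_\alpha\inf_F H(\alpha^F)/|F|$, where $F$ ranges over the nonempty finite subsets of $\Gamma$ \cite{Bu17,Bo16}. The generic element of $A(\Gamma,X,\mu)$ has zero naive entropy when $\Gamma$ is amenable, and also when $\Gamma$ is free \cite{Bo16}.

\begin{theorem}\label{thm:naive}
If $\Gamma$ is acylindrically hyperbolic, then every action weakly contained in $\bs_\Gamma$, other than the action on one point, has infinite naive entropy.
\end{theorem}

While the generic element of $A_0$ mixes like a Bernoulli shift, it has none of the symmetry of one.

\begin{theorem}\label{thm:cent}
Suppose that $\Gamma$ is acylindrically hyperbolic with no nontrivial finite normal subgroup, or linear with no nontrivial amenable normal subgroup. Then the generic action weakly equivalent to $\bs_\Gamma$ has trivial centralizer in $\Aut(X,\mu)$.
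\end{theorem}

In \S\ref{sec:turb} we turn to classification. Tucker-Drob \cite{TD15} proved that no free weak equivalence class can be classified up to isomorphism by countable structures. His proof uses a family of Gaussian actions and the generic turbulence of the space of tempered representations \cite{KLP10}, and it gives no information about the generic member of the class. He asked whether, for non-amenable $\Gamma$, the conjugation action of $\Aut(X,\mu)$ is generically turbulent on $A_0$ or on $A_1$ \cite[\S6.2]{TD15}.

\begin{theorem}\label{thm:turb}
Suppose that the countably infinite group $\Gamma$ is linear over some field, or is acylindrically hyperbolic, or has an infinite amenable normal subgroup. Then conjugacy is generically turbulent on both $A_0$ and $A_1$.
\end{theorem}

By Hjorth's theorem \cite{Hj00}, for these groups every Baire measurable isomorphism invariant with values in countable structures is constant, up to isomorphism, on a comeager part of the Bernoulli class. Theorem \ref{thm:turb} does not cover all non-amenable groups, and we leave the remaining cases open (\S\ref{sec:questions}).

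The geometric input is the following estimate for product sets, proved in Appendix \ref{app:triple}.

\begin{theorem}\label{thm:triple}
Let $\Delta$ be an acylindrically hyperbolic group with no nontrivial finite normal subgroup. For every $n$ there is a set $U\subseteq\Delta$ with $|U|=n$ such that
\[
|FUA|\geq(n-3)|F||A|
\]
for all finite $F,A\subseteq\Delta$.
\end{theorem}

Triple products in free groups were studied by Razborov \cite{Ra14}, and our use of quasi-trees follows the work of Delzant and Steenbock \cite{DS20} and of A.~Kerr \cite{Ker23} on product set growth. What matters here is that $U$ does not depend on $F$ or $A$, and that the trivial upper bound $n|F||A|$ is almost attained. For linear groups we use a non-uniform substitute. It comes from Ozawa's property $\mathrm{P}_{\mathrm{PHP}}$ \cite{Oz25}, which Vigdorovich \cite{Vi26} verified for linear groups with trivial amenable radical.

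Product sets are tied to weak containment by an entropy inequality of Cs\'oka, Harangi and Vir\'ag \cite{CHV20}, which extends inequalities for trees from \cite{Bo10,BS18}. Together with Theorem \ref{thm:triple}, it shows that in \emph{any} action $\ba\prec\bs_\Gamma$ the $U$-translates of a set of measure $n^{-3/4}$ are almost independent, and that the same is true of its $FU$-translates, with an error proportional to $|F|$. The parity of the number of $U$-translates containing a point is therefore a nearly fair bit with strong independence properties at all scales. These properties follow from the measure of one set, so they survive perturbation of the action within $A_0$. This gives dense open sets of almost uniformly mixing actions. The idea of producing fair bits from a process of small entropy goes back to the example of Ornstein and Weiss \cite{OW87}, and it is also the basis of \cite{Bo16}.

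\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Variables and entropy}
Logarithms are natural, $h$ is the binary entropy function, and $\|\cdot\|$ applied to a difference of laws is total variation distance. We write $H_a$ and $\law_a$ when the action used to form translates must be specified. The $\sigma$-algebra of invariant sets of $\ba$ is $\cI_a$, or simply $\cI$.

The \emph{total correlation} of a finite family of variables is
\[
\TC(\alpha_j:j\in J)=\sum_{j\in J}H(\alpha_j)-H((\alpha_j)_{j\in J}).
\]
It is the relative entropy of the joint law with respect to the product of the marginals. We use the following standard facts.
\begin{enumerate}
\item[(E1)] If $J_1,\dots,J_k\subseteq J$ are disjoint and $\beta_r$ is a function of $(\alpha_j)_{j\in J_r}$, then $\TC(\beta_1,\dots,\beta_k)\leq\TC(\alpha_j:j\in J)$.
\item[(E2)] $\TC(\alpha_j:j\in J)\leq\TC(\beta_j:j\in J)+\sum_jH(\alpha_j|\beta_j)$ for any variables $\beta_j$.
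\item[(E3)] The joint law is within $(\TC/2)^{1/2}$ of the product of the marginals.
\item[(E4)] If $H(\alpha|\beta)<\epsilon$, then $\alpha$ equals a function of $\beta$ outside a set of measure less than $\epsilon$.
\end{enumerate}
Here (E1) is the data processing inequality, (E2) follows by applying (E1) to the pairs $(\alpha_j,\beta_j)$, and (E3) is Pinsker's inequality. We define $\TC(\,\cdot\,|\cI)$ by conditioning every entropy on $\cI$. Then (E1) and (E2) hold conditionally as well.

\subsection{The spaces $A_0$ and $A_1$}
For $\ba,\bb\in A(\Gamma,X,\mu)$ we have $\ba\prec\bb$ exactly when $\ba$ is a limit of conjugates of $\bb$ \cite[10.1]{Ke10}. So the copies of any action weakly equivalent to $\bs_\Gamma$ are dense in $A_0$, and the copies of its product with $\bi$ are dense in $A_1$. The sets
\begin{equation}\label{eq:nbhd}
\cO(\ba,\alpha,S,\delta)=\{\bb\in A_i:\|\law_b(\alpha^S)-\law_a(\alpha^S)\|<\delta\},\qquad e\in S,
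\end{equation}
form a neighborhood basis at $\ba\in A_i$. We may restrict $\alpha$ to any family such that every variable is a limit in measure of functions of members of the family.

If two variables on non-atomic standard spaces have laws within $\delta$ of each other, then the spaces can be identified so that the variables differ on a set of measure at most $\delta$. We use this without comment.

\begin{lemma}\label{lem:gap}
Let $\Gamma$ be non-amenable. Then every $\ba\in A_0$ is ergodic, and the map $(\ba,f)\mapsto\E(f|\cI_a)$ is continuous from $A_1\times L^2(X)$ to $L^2(X)$. In particular $\ba\mapsto H_a(\psi(\alpha^S)|\cI_a)$ is continuous on $A_1$ for every variable $\alpha$, finite set $S$, and function $\psi$.
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose a finitely supported probability measure on $\Gamma$ whose norm in the regular representation is at most $\epsilon$. Let $M_a$ be the corresponding averaging operator on $L^2(X)$. If $\ba\cong\bs_\Gamma$ then $\|M_af-\int f\|_2\leq\epsilon\|f\|_2$ for all $f$. This is a closed condition, so it holds on $A_0$, and ergodicity follows.

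If $\ba\cong\bi\times\bs_\Gamma$ then $\|\gamma M_af-M_af\|_2\leq2\epsilon\|f\|_2$ for all $\gamma$ and $f$. Again this passes to all $\ba\in A_1$. Since $\E(f|\cI_a)$ is in the closed convex hull of the orbit of $M_af$, we get $\|\E(f|\cI_a)-M_af\|_2\leq2\epsilon\|f\|_2$ on $A_1$. The map $(\ba,f)\mapsto M_af$ is continuous, and the lemma follows.
\end{proof}

\section{Entropy and product sets}\label{sec:entropy}

\subsection{An entropy inequality}
For a nonempty finite subset $S$ of a group, put
\[
m(S)=\inf\{|SA|/|A|: A\text{ finite and nonempty}\}.
\]
Applying this to the level sets of a finitely supported function $c\geq0$ gives
\begin{equation}\label{eq:layer}
\sum_v\max_{s\in S}c(s^{-1}v)=\int_0^\infty|S\{c>t\}|\,dt\geq m(S)\sum_vc(v).
\end{equation}
Part (1) of the next lemma is the inequality of \cite{CHV20}. We include its proof for convenience.

\begin{lemma}\label{lem:chv}
Let $\alpha$ be a variable of $\ba$ and let $S\subseteq\Gamma$ be finite and nonempty.
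\begin{enumerate}
\item If $\ba\prec\bs_\Gamma$ then $H(\alpha^S)\geq m(S)H(\alpha)$.
\item If $\Gamma$ is non-amenable and $\ba\in A_1$ then $H(\alpha^S|\cI)\geq m(S)H(\alpha|\cI)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By approximation we may assume that $\ba=\bs_\Gamma$ and that $\alpha$ depends on finitely many coordinates $x_v$. Order $\Gamma$ by independent uniform labels. For a variable $\beta$ depending on finitely many coordinates let
\[
c_\beta(v)=\E\, I\big(\beta\,;\,x_v\mid (x_w)_{w<v}\big),
\]
where $I$ is mutual information and the expectation is over the order. This function is finitely supported, and $\sum_vc_\beta(v)=H(\beta)$ by the chain rule. The law of the order is left invariant, so $c_{s\alpha}(v)=c_\alpha(s^{-1}v)$. For $s\in S$ the variable $s\alpha$ is a function of $\alpha^S$, so $c_{\alpha^S}\geq c_{s\alpha}$. Now apply \eqref{eq:layer} to $c_\alpha$.

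(2): If $\ba\cong\bi\times\bs_\Gamma$, apply (1) to each ergodic component. The general case follows by density and Lemma \ref{lem:gap}.
\end{proof}

\subsection{Lossless sets}

\begin{definition}\label{def:lossless}
Fix a finite normal subgroup $N$ of $\Gamma$. A nonempty finite set $W\subseteq\Gamma$ is \emph{$N$-separated} if its elements lie in distinct cosets of $N$. For such $W$, a set $U\subseteq\Gamma$ of finite size $n\geq9$ is \emph{$W$-lossless} if
\[
m(WU)\geq|W|(n-\sqrt n).
\]
It is \emph{lossless} if it is $W$-lossless for every $N$-separated $W$.

The pair $(\Gamma,N)$ has \emph{property} (L) if there are arbitrarily large $W$-lossless sets for every $N$-separated $W$. It has \emph{property} (UL) if there are arbitrarily large lossless sets.
\end{definition}

Property (L) gives a set with $m(U)>1$, so it implies that $\Gamma$ is non-amenable.

We need the following part of property $\mathrm{P}_{\mathrm{PHP}}$ for a group $\Delta$ \cite[\S8]{Oz25}. For every finite $W\subseteq\Delta$ and $\epsilon>0$ there are $k\geq1$, elements $t_1,\dots,t_k\in\Delta$, and sets $C_1,\dots,C_k\subseteq\Delta$ such that
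\begin{enumerate}
\item[(i)] the sets $wC_j$, for $w\in W$ and $j\leq k$, are pairwise disjoint;
\item[(ii)] for every $x\in\Delta$ there are at most $\epsilon\sqrt k$ indices $j$ with $t_jx\notin C_j$.
\end{enumerate}
Every nontrivial linear group with trivial amenable radical has $\mathrm{P}_{\mathrm{PHP}}$ \cite{Vi26}.

\begin{proposition}\label{prop:examples}\
\begin{enumerate}
\item If $\Gamma$ is acylindrically hyperbolic and $N$ is its largest finite normal subgroup, then $(\Gamma,N)$ has property {\rm(UL)}.
\item If $\Gamma$ is linear and its amenable radical $N$ is finite, then $(\Gamma,N)$ has property {\rm(L)}.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta=\Gamma/N$, and let $\bar S$ denote the image of $S\subseteq\Gamma$ in $\Delta$. Then $m(S)\geq m(\bar S)$. Indeed, given $A\subseteq\Gamma$, put $c(x)=|A\cap x|$ for each coset $x\in\Delta$. Then $|SA\cap x|\geq\max_{s\in\bar S}c(s^{-1}x)$, and \eqref{eq:layer} applies. So it is enough to find the required sets in $\Delta$ and choose one lift of each element.

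(1): The subgroup $N$ exists, and $\Delta$ is acylindrically hyperbolic with no nontrivial finite normal subgroup \cite{DGO17,Hu16}. Apply Theorem \ref{thm:triple}.

(2): The group $\Delta$ is linear, since it embeds in the quotient by $N$ of the Zariski closure of $\Gamma$. It is infinite and has trivial amenable radical. Given $W\subseteq\Delta$, choose $t_j$ and $C_j$ as above for some $\epsilon<1/2$ and some finite set that contains $W$ and has at least two elements. By (i) we have $C_1\neq\Delta$, so $k\geq\epsilon^{-2}$ by (ii). Put $U=\{t_1,\dots,t_k\}$. For finite $A$,
\[
|WUA|\geq\sum_{w\in W}\sum_{j\leq k}|\{x\in A:t_jx\in C_j\}|\geq|W|(k-\sqrt k)|A|.
\]
In particular $k-\sqrt k\leq|U|\leq k$. So $U$ is $W$-lossless, and as large as we like, when $\epsilon$ is small.
\end{proof}

\begin{proposition}\label{prop:key}
Let $U$ be $W$-lossless with $|U|=n$, let $\ba\in A_1$, and let $\xi$ be any variable. Put $\zeta=\xi^N$. Then
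\[
\TC\big(wu\zeta:(w,u)\in W\times U\,\big|\,\cI\big)\leq|W||N|\sqrt n\,H(\xi).
\]
If $\ba\in A_0$, the conditioning may be omitted.
\end{proposition}

\begin{proof}
The left side equals $|W|nH(\zeta|\cI)-H(\zeta^{WU}|\cI)$. By Lemma \ref{lem:chv} this is at most $|W|\sqrt nH(\zeta|\cI)$, and $H(\zeta|\cI)\leq|N|H(\xi)$. Elements of $A_0$ are ergodic by Lemma \ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:naive}]
Let $\alpha$ be a variable with $H(\alpha)>0$, and let $U$ be lossless of size $n$. Every nonempty finite $F$ contains an $N$-separated set $W$ with $|W|\geq|F|/|N|$. By Lemma \ref{lem:chv},
\[
\frac{H((\alpha^U)^F)}{|F|}\geq\frac{H(\alpha^{WU})}{|F|}\geq\frac{n-\sqrt n}{|N|}H(\alpha).
\]
The right side does not depend on $F$, and $n$ can be arbitrarily large.
\end{proof}

\section{Proofs of Theorems \ref{thm:mix} and \ref{thm:cent}}\label{sec:mix}

In this section $(\Gamma,N)$ has property (L).

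\subsection{Sparse codings}
For a variable $\xi$ with values in $\Z/2\Z$ and finite sets $V,W\subseteq\Gamma$, define
\[
[\xi]_{V,W}=\Big(\sum_{u\in V}u\xi\Big)^{WN},
\]
with the sum taken in $\Z/2\Z$. Since $N$ is normal,
\begin{equation}\label{eq:function}
[\xi]_{V,W}\ \text{ is a function of }\ (wu\,\xi^N)_{(w,u)\in W\times V}.
\end{equation}
Call $\xi$ \emph{$n$-sparse} if $\mu(\xi=1)=n^{-3/4}$, and put
\[
\epsilon_n=|N|\sqrt n\,h(n^{-3/4})+(1-2n^{-3/4})^n.
\]
Then $\epsilon_n\to0$.

\begin{lemma}\label{lem:dense}
Let $i\in\{0,1\}$, let $\cO\subseteq A_i$ be open and nonempty, let $\alpha$ be a variable on $X$, and let $\epsilon>0$. There is a finite $W_0\subseteq\Gamma$ with the following property. Suppose that $W$ is $N$-separated with $W_0\subseteq WN$, that $U$ is $W$-lossless, and that $n=|U|$ is large enough in terms of $\cO,\alpha,\epsilon,W$. Then for every $V\subseteq U$ with $|V|\geq n/3$ there are $\ba\in\cO$ and an $n$-sparse $\xi$ such that
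\[
H_a\big(\alpha\,\big|\,[\xi]_{V,W},\,\cI_a\big)<\epsilon.
\]
\end{lemma}

\begin{proof}
For $0<p<1$ consider the Bernoulli shift on $(\Z/2\Z)^\Gamma$ in which each coordinate equals $1$ with probability $p$. Let $\bb_p$ be this action if $i=0$, and its product with $\bi$ if $i=1$. Let $\xi_p$ be the coordinate at $e$. Every copy of $\bb_p$ on $X$ lies in $A_i$, and by \cite{AW13} some copy $\ba_0$ of $\bb_{1/2}$ lies in $\cO$. Choose a set $\cO(\ba_0,\alpha_0,S,\delta)\subseteq\cO$ as in \eqref{eq:nbhd}, such that $\alpha$ is a function of $\alpha_0$.

Let $\eta>0$. Outside a set of measure $\eta$ we have $\alpha_0=\varphi(\tau,\xi_{1/2}^{W_1})$ for some finite $W_1$, some function $\varphi$, and some variable $\tau$ of the factor $\bi$. We take $\tau$ constant if $i=0$. Put $W_0=SW_1$. Let $W,U,V$ be as in the statement, and let $p=n^{-3/4}$.

\begin{claim}
In $\bb_p$, the law of $[\xi_p]_{V,W}$ tends to the uniform law on $(\Z/2\Z)^{WN}$ as $n\to\infty$, uniformly in $U$ and $V$.
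\end{claim}

\begin{proof}[Proof of Claim]
The multiplication map $WN\times U\to\Gamma$ has image $WUN$, which has at least $|WN|(n-\sqrt n)$ elements. So at most $2|WN|\sqrt n$ pairs have the same image as another pair. The Fourier coefficient of the law at a nonempty set $B\subseteq WN$ is $(1-2p)^k$, where $k$ counts the elements with an odd number of representations $bu$, $b\in B$, $u\in V$. Fixing one $b\in B$, we see that $k\geq n/3-2|WN|\sqrt n$. Hence $(1-2p)^k\to0$.
\end{proof}

In $\bb_p$ let $\beta=\varphi\big(\tau,(\sum_{u\in V}u\xi_p)^{W_1}\big)$. By the Claim, if $n$ is large then the law of $\beta^S$ is within $(|S|+1)\eta$ of $\law_{a_0}(\alpha_0^S)$. Identify the space of $\bb_p$ with $X$ so that $\mu(\beta\neq\alpha_0)\leq(|S|+1)\eta$. Let $\ba$ be the resulting action and $\xi$ the image of $\xi_p$. Then
\[
\|\law_a(\alpha_0^S)-\law_{a_0}(\alpha_0^S)\|\leq(|S|+1)^2\eta,
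\]
and $\beta$ is measurable with respect to $[\xi]_{V,W}$ and $\cI_a$. If $\eta$ was chosen small enough, then $\ba\in\cO$, and Fano's inequality gives the entropy bound.
\end{proof}

Fix a sequence $\mathcal{D}$ of successively finer variables that generates the measure algebra of $X$. For $\alpha\in\mathcal{D}$ and $\epsilon>0$, let $G(\alpha,\epsilon)$ be the set of all $\ba\in A_0$ for which there are an $N$-separated $W$, a $W$-lossless $U$ of some size $n$, and an $n$-sparse $\xi$ with
\begin{equation}\label{eq:G}
|W|\epsilon_n<\epsilon,\qquad H_a\big(\alpha\,\big|\,[\xi]_{U,W}\big)<\epsilon.
\end{equation}
When $(\Gamma,N)$ has property (UL), we also require $U$ to be lossless. For fixed $W$, $U$ and $\xi$, condition \eqref{eq:G} is open in $\ba$. So $G(\alpha,\epsilon)$ is open, and it is dense by Lemma \ref{lem:dense}. Thus
\[
G=\bigcap_{\alpha\in\mathcal{D}}\bigcap_{k\geq1}G(\alpha,1/k)
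\]
is a dense $G_\delta$ in $A_0$.

\subsection{Uniform mixing}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
By Proposition \ref{prop:examples} we may assume property (UL). We show that every $\ba\in G$ is uniformly mixing. Let $\beta$ be a variable and let $\epsilon>0$. Choose $\alpha\in\mathcal{D}$ with $H(\beta|\alpha)<\epsilon$, and then choose $W,U,\xi$ as in \eqref{eq:G}. Put $Y=[\xi]_{U,W}$, so that $H(\beta|Y)<2\epsilon$, and put $L=WNW^{-1}$.

Let $F$ be a nonempty finite set with $f^{-1}f'\notin L$ for distinct $f,f'\in F$. Then the sets $fWN$, $f\in F$, are pairwise disjoint. So $FW$ is $N$-separated and has $|F||W|$ elements. By \eqref{eq:function}, each $fY$ is a function of the variables $vu\,\xi^N$ with $(v,u)\in fW\times U$. Since $U$ is $FW$-lossless, (E1) and Proposition \ref{prop:key} give
\[
\TC(fY:f\in F)\leq|F||W|\epsilon_n<\epsilon|F|.
\]
By (E2) we conclude that $|F|H(\beta)-H(\beta^F)=\TC(f\beta:f\in F)<3\epsilon|F|$.

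Finally, if $|F|=k$ is fixed, then (E3) shows that the law of $\beta^F$ is within $(3k\epsilon/2)^{1/2}$ of a product. This gives mixing of all orders.
\end{proof}

\subsection{The centralizer}

\begin{proof}[Proof of Theorem \ref{thm:cent}]
By Proposition \ref{prop:examples} we have property (L) with $N=\{e\}$. Let $\ba\in G$ and let $T\in\Aut(X,\mu)$ commute with $\ba$. We show that the Koopman operator of $T$ on complex $L^2(X)$ is positive. This suffices, since the only positive unitary operator is the identity.

Let $f$ be a complex valued function of some $\alpha\in\mathcal{D}$, with $|f|\leq1$. Given $\epsilon>0$, choose $W,U,\xi$ as in \eqref{eq:G}. Put
\[
\xi'=\xi\circ T,\qquad Y=[\xi]_{U,W},\qquad Y'=[\xi']_{U,W}=Y\circ T.
\]
By (E4) there is a function $\varphi$ with $|\varphi|\leq1$ and $\mu(f\neq\varphi(Y))<\epsilon$. So $\langle f,f\circ T\rangle$ is within $4\epsilon$ of $\E\,\varphi(Y)\overline{\varphi(Y')}$.

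Apply Proposition \ref{prop:key} to the pair $(\xi,\xi')$. The total correlation is less than $2\epsilon$. By (E3), the law of $(Y,Y')$ is therefore within $\sqrt\epsilon$ of $\kappa^W$, where $\kappa$ is the law on $(\Z/2\Z)^2$ of the sum of $n$ independent copies of $(\xi,\xi')$. With $p=n^{-3/4}\leq1/4$ we have
\[
\E(-1)^\xi=\E(-1)^{\xi'}=1-2p,\qquad r:=\E(-1)^{\xi+\xi'}\geq1-4p\geq0.
\]
So the nontrivial Fourier coefficients of $\kappa$ are $(1-2p)^n$, $(1-2p)^n$ and $\rho=r^n\in[0,1]$. Let $\kappa_\rho$ be the law of two fair bits with correlation $\rho$. Then $\|\kappa-\kappa_\rho\|\leq(1-2p)^n$, and so the law of $(Y,Y')$ is within $\sqrt\epsilon+\epsilon$ of $\kappa_\rho^W$. But
\[
\int\varphi(y)\overline{\varphi(y')}\,d\kappa_\rho^W(y,y')=\sum_{B\subseteq W}\rho^{|B|}|\widehat\varphi(B)|^2\geq0.
\]
Letting $\epsilon\to0$ gives $\langle f,f\circ T\rangle\geq0$. The scalar multiples of such $f$ are dense in $L^2(X)$.
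\end{proof}

\section{Turbulence}\label{sec:turb}

Let a Polish group act continuously on a Polish space. Given a point $x$, an open set $\cO\ni x$, and an identity neighborhood $\mathcal{V}$, the \emph{local orbit} of $x$ consists of the points that can be reached from $x$ by applying finitely many elements of $\mathcal{V}$ without leaving $\cO$. The point $x$ is \emph{turbulent} if all its local orbits are somewhere dense. The action is \emph{generically turbulent} if, on some invariant dense $G_\delta$, all orbits are dense and meager and all points are turbulent. For this it is enough that every orbit be meager and that some turbulent point have a dense orbit; see \cite[Theorem 3.21]{Hj00} and \cite[\S5]{Ke10}. We verify the two conditions separately.

\subsection{Generic disjointness}
The next result is a version for $A_0$ and $A_1$ of del Junco's theorem that generic pairs of transformations are disjoint \cite{dJ81}. For $i=0$ it says that the only joining of a generic pair that is weakly contained in $\bs_\Gamma$ is the product joining.

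\begin{proposition}\label{prop:disjoint}
Suppose that $(\Gamma,N)$ has property {\rm(L)}, and let $i\in\{0,1\}$. The generic pair $(\ba,\bb)\in A_i\times A_i$ has the following property: whenever $\ba$ and $\bb$ are realized as factors of some $\bc\in A_1$, these factors are conditionally independent given $\cI_c$. In particular, every isomorphism class is meager in $A_i$.
\end{proposition}

\begin{proof}
Fix $\alpha\in\mathcal{D}$ and $\epsilon>0$. Consider the pairs $(\ba,\bb)$ for which there are an $N$-separated $W$, a $W$-lossless $U$ of size $n$, disjoint sets $V,V'\subseteq U$, and $n$-sparse variables $\xi,\xi'$ such that
\[
|W|\epsilon_n<\epsilon,\qquad H_a(\alpha\,|\,[\xi]_{V,W},\cI_a)<\epsilon,\qquad H_b(\alpha\,|\,[\xi']_{V',W},\cI_b)<\epsilon.
\]
This set is open by Lemma \ref{lem:gap}. It meets any nonempty open $\cO\times\cO'$: apply Lemma \ref{lem:dense} to $\cO$ and to $\cO'$, with the same $W$ and $U$, and with $U$ split into two nearly equal parts. Let $(\ba,\bb)$ belong to all these sets.

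Suppose that $\ba$ and $\bb$ are factors of $\bc\in A_1$. Lift the variables to $\bc$, writing $\alpha$ and $\alpha'$ for the two lifts of $\alpha$. Apply Proposition \ref{prop:key} in $\bc$ to the pair $(\xi,\xi')$. Since $W\times V$ and $W\times V'$ are disjoint, \eqref{eq:function} and (E1) give
\[
\TC\big([\xi]_{V,W},[\xi']_{V',W}\,\big|\,\cI_c\big)\leq2|W|\epsilon_n<2\epsilon.
\]
The algebra $\cI_c$ contains the lifts of $\cI_a$ and $\cI_b$. So (E2) gives $\TC(\alpha,\alpha'|\cI_c)<4\epsilon$. As $\alpha\in\mathcal{D}$ and $\epsilon$ are arbitrary, the two factors are conditionally independent.

If such a pair had $\ba\cong\bb$, we could take $\bc=\ba$, with both factor maps isomorphisms. Every set would then be conditionally independent of itself given $\cI_a$, and so invariant. But the generic $\ba\in A_i$ is free. Thus isomorphism is a meager subset of $A_i\times A_i$. Each isomorphism class $C$ is analytic and $C\times C$ is meager, so $C$ is meager by the Kuratowski--Ulam theorem.
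\end{proof}

\subsection{Amenable normal subgroups}

\begin{proposition}\label{prop:amenable}
If $\Gamma$ has an infinite amenable normal subgroup $\Lambda$, then every isomorphism class is meager in $A_0$ and in $A_1$.
\end{proposition}

\begin{proof}
Let $\bc$ be a free action of $\Lambda$ with zero entropy; the generic action will do \cite{FW04}. Let $\bm{d}$ be the co-induced action of $\Gamma$. We have $\bc\prec\bs_\Lambda$, and co-induction preserves weak containment \cite[Appendix]{Ke12}, so $\bm{d}\prec\bs_\Gamma$. Since $\bm{d}$ is free, it is weakly equivalent to $\bs_\Gamma$. Its restriction to $\Lambda$ is a product of countably many twists of $\bc$ by automorphisms of $\Lambda$, and so has zero entropy. Using the copies of $\bm{d}$ and of $\bi\times\bm{d}$, we see that the actions $\bb$ with
\begin{equation}\label{eq:zero}
\inf_{\Phi\subseteq\Lambda}H_b(\alpha^\Phi)/|\Phi|=0\quad\text{for every variable }\alpha
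\end{equation}
are dense in $A_0$ and in $A_1$.

Fix a fair bit $\alpha_0$ on $X$. If $i=0$, put $\cO=A_0$. If $i=1$, we may assume that $\Gamma$ is non-amenable, and we put $\cO=\{\ba\in A_1:H(\alpha_0|\cI_a)>1/2\}$. This set is nonempty, and open by Lemma \ref{lem:gap}.

Suppose that $\ba\in\cO$ is a copy of $\bs_\Gamma$ or of $\bi\times\bs_\Gamma$. Approximate $\alpha_0$ by a bit that involves only finitely many Bernoulli coordinates. Distant translates of this bit are conditionally independent given $\cI_a$. Hence there is a finite symmetric $L\ni e$ such that $H_a(\alpha_0^F)>|F|/2$ for every nonempty finite $F$ with $f^{-1}f'\notin L$ for distinct $f,f'\in F$. Every nonempty finite $\Phi$ contains such a set $F$ with $|F|\geq|\Phi|/|L|$. By \eqref{eq:zero}, it follows that for each $\alpha\in\mathcal{D}$ the open set
\[
\{(\ba,\bb)\in\cO\times A_i:\ \exists F\ \ H_a(\alpha_0^F)>|F|/2\ \text{ and }\ H_b(\alpha^F)<|F|/4\}
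\]
is dense in $\cO\times A_i$.

No pair in all these sets is isomorphic. Otherwise $\alpha_0$ would correspond to a variable $\beta$ of $\bb$, and choosing $\alpha\in\mathcal{D}$ with $H(\beta|\alpha)<1/4$ would give $H_a(\alpha_0^F)\leq H_b(\alpha^F)+|F|/4$ for all $F$. So no isomorphism class is comeager in $A_i$. Since $A_i$ has a dense class, every class is meager by the topological zero-one law.
\end{proof}

\begin{remark}\label{rem:meager}
The condition $\inf_{\Phi\subseteq\Lambda}H_b(\alpha_0^\Phi)/|\Phi|=0$ defines a dense $G_\delta$ in $A_0$, and no uniformly mixing action satisfies it. So uniform mixing is meager in $A_0$ for these groups.
\end{remark}

\subsection{A turbulent point and the proof of Theorem \ref{thm:turb}}

\begin{proposition}\label{prop:point}
For every countably infinite $\Gamma$, the action $\bs_\Gamma$ is a turbulent point of $A_0$. If $\Gamma$ is non-amenable, then $\bi\times\bs_\Gamma$ is a turbulent point of $A_1$.
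\end{proposition}

\begin{proof}
Let $\ba$ be the action in question, on $X=Z\times[0,1]^\Gamma$, where $Z$ is a point if $i=0$ and is non-atomic if $i=1$. Consider variables $\alpha=(\tau,\omega)$, where $\tau$ is a variable on $Z$ and $\omega$ is a function of finitely many binary digits of $x_e$. It suffices to treat neighborhoods
\[
\cO=\cO(\ba,\alpha_0,S,\epsilon),\qquad \alpha_0=\alpha^S.
\]
Here and below, translates are formed with $\ba$. Put $\mathcal{G}=\{T\in\Aut(X,\mu):T\ba T^{-1}\in\cO\}$. Then $T\in\mathcal{G}$ if and only if the law of $(\alpha_0\circ T)^S$ is at distance less than $\epsilon$ from that of $\alpha_0^S$.

We will show that if $T\ba T^{-1}$ is close enough to $\ba$, then $T$ is joined to the identity by a path in $\mathcal{G}$. Every local orbit of $\ba$ in $\cO$ then contains all conjugates of $\ba$ in some neighborhood of $\ba$, and so is somewhere dense.

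Let $\delta=\epsilon/(10|S|)$. Let $\mathcal{B}$ be the set of variables $\beta$, with the same target as $\alpha$, such that $\|\law(\beta^{S^2})-\law(\alpha^{S^2})\|<\delta$. As $T\ba T^{-1}\to\ba$, three things happen. The law of $(\alpha\circ T)^{S^2}$ tends to that of $\alpha^{S^2}$. The measure of $\{\alpha_0\circ T\neq(\alpha\circ T)^S\}$ tends to $0$. By Lemma \ref{lem:gap} if $i=1$, the distance from $\tau\circ T$ to the variables on $Z$ tends to $0$. So, for $T\ba T^{-1}$ close to $\ba$, a small modification of $\alpha\circ T$ gives a variable $\beta=(\tau',\omega')\in\mathcal{B}$ such that
\begin{itemize}
\item $\mu(\beta^S\neq\alpha_0\circ T)<\delta$;
\item $\tau'$ is a variable on $Z$ with the same law as $\tau$;
\item $\omega'$ depends only on $z\in Z$ and finitely many digits of finitely many coordinates.
\end{itemize}

\begin{claim}
There is a path $(\beta_t)_{0\leq t\leq1}$ in $\mathcal{B}$, continuous in measure, from $\alpha$ to $\beta$.
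\end{claim}

\begin{proof}[Proof of Claim]
Use two disjoint sets of digits of $x_e$, in positions beyond all those that occur in $\omega$ and $\omega'$, to define a variable $\omega''$ with the law of $\omega$ and a uniform $\theta\in[0,1]$. Let $\omega'_t$ equal $\omega''$ where $\theta<t$, and $\omega'$ elsewhere. The law of $(\tau',\omega'_t)^{S^2}$ is obtained from that of $\beta^{S^2}$ by resampling each $\omega'$-entry independently with probability $t$. This operation does not increase total variation distance, and it fixes the law of $\alpha^{S^2}$. So we have a path in $\mathcal{B}$ from $\beta$ to $(\tau',\omega'')$. In the same way $\alpha$ is joined to $(\tau,\omega'')$. Finally, join $\tau$ to $\tau'$ through variables $\tau_t$ on $Z$ with constant law. Then $(\tau_t,\omega'')^{S^2}$ has the law of $\alpha^{S^2}$ for all $t$.
\end{proof}

Choose $0=t_0<\dots<t_k=1$ with $\mu(\beta_{t_j}^S\neq\beta_{t_{j+1}}^S)<\delta$ for all $j<k$. Choose automorphisms $T_j$ with $\mu(\alpha_0\circ T_j\neq\beta_{t_j}^S)<\delta$, taking $T_0$ to be the identity and $T_k=T$. The variables $\alpha_0\circ T_j$ and $\alpha_0\circ T_{j+1}$ have the same law, and they differ on a set $D$ of measure less than $3\delta$. So there is an automorphism $R$ supported on $D$ with $\alpha_0\circ T_jR=\alpha_0\circ T_{j+1}$.

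The automorphism group of a non-atomic standard space is path connected \cite{Kea70}. So we can join $T_j$ to $T_jR$ without changing it outside $D$, and then join $T_jR$ to $T_{j+1}$ without changing its composition with $\alpha_0$. For each $T'$ on this path, $\alpha_0\circ T'$ differs from $\beta_{t_j}^S$ on a set of measure less than $4\delta$. So the law of $(\alpha_0\circ T')^S$ is within $\delta+4\delta|S|<\epsilon$ of that of $\alpha_0^S$, and the path lies in $\mathcal{G}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:turb}]
By Proposition \ref{prop:examples}, either $\Gamma$ has an infinite amenable normal subgroup or $(\Gamma,N)$ has property (L) for some $N$. So all orbits in $A_0$ and $A_1$ are meager, by Proposition \ref{prop:amenable} or Proposition \ref{prop:disjoint}. Each space has a turbulent point with dense orbit by Proposition \ref{prop:point}, since $A_1=A_0$ when $\Gamma$ is amenable.
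\end{proof}

\subsection{Extending Theorems \ref{thm:mix} and \ref{thm:turb}}\label{sec:questions}
Proposition \ref{prop:point} needs no geometric hypothesis. Tucker-Drob's question for an arbitrary group is therefore equivalent to the following one.

\begin{question}
Is every isomorphism class meager in $A_0$ and in $A_1$, for every non-amenable $\Gamma$?
\end{question}

We also do not know how far the resemblance to a Bernoulli shift in Theorem \ref{thm:mix} goes.

\begin{question}
Let $\Gamma$ be a non-abelian free group. Does the generic element of $A_0$ have countable Lebesgue spectrum? Does it have a nontrivial Bernoulli factor?
\end{question}

\appendix

\section{Triple products in acylindrically hyperbolic groups}\label{app:triple}

Here we prove Theorem \ref{thm:triple}. Let $\Delta$ be acylindrically hyperbolic with no nontrivial finite normal subgroup. We use four known results.
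\begin{enumerate}
\item[(F1)] $\Delta$ has a generating set whose Cayley graph is a quasi-tree on which $\Delta$ acts acylindrically and non-elementarily \cite{Ba17}. Let $d$ be the word metric.
\item[(F2)] There are an $\mathbb{R}$-tree $\mathcal{T}$, a map $q:\Delta\to\mathcal{T}$, and a constant $c$ such that $|d_{\mathcal{T}}(q(x),q(y))-d(x,y)|\leq c$ for all $x,y$ \cite{Ker23}. The map $q$ need not be equivariant.
\item[(F3)] For every $k$ there are loxodromic elements $h_1,\dots,h_k$ such that an equation $gh_j^rg^{-1}=h_{j'}^{r'}$ with $r,r'\neq0$ forces $j=j'$ and $g\in\langle h_j\rangle$ \cite[Lemma 5.6]{Hu16}, \cite[\S6]{DGO17}. We call the left cosets of the groups $\langle h_j\rangle$ \emph{lines}.
\item[(F4)] For these elements and every $R$ there is $D$ such that, for distinct lines $Y$ and $Y'$, the set of points of $Y$ within $R$ of $Y'$ has diameter at most $D$ \cite[proof of Theorem 6.8]{DGO17}.
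\end{enumerate}
By (F3), a nontrivial element of $\Delta$ stabilizes at most one line.

In any metric space, put
\[
\langle x,y;x',y'\rangle=\tfrac12\big(d(x,y')+d(x',y)-d(x,x')-d(y,y')\big).
\]
This is additive under concatenation in each of the two pairs. It has absolute value at most $d(x,y)$, and $\langle x,y;x,y\rangle=d(x,y)$. In a tree its absolute value is the length of $[x,y]\cap[x',y']$. The map $q$ changes this quantity, and also the Gromov product $(x,y)_z$, by at most $2c$.

\begin{lemma}\label{lem:segments}
For every $n$ there are $\ell>4c$ and $u_1,\dots,u_n\in\Delta$ with the following property. The segments $[q(g),q(gu_i)]$, indexed by the pairs $(g,i)\in\Delta\times\{1,\dots,n\}$, have length at least $12\ell$, and segments with different indices intersect in length at most $\ell$.
\end{lemma}

\begin{proof}
Take $20n$ elements $h_{i,r}$ as in (F3), with $i\leq n$ and $r\leq20$. Put $C=\max d(e,h_{i,r})$.

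There is a constant $\theta$ such that $|\langle x,y;x',y'\rangle|\leq\theta$ whenever $x,y$ lie on a line $Y$ and $x',y'$ lie on a different line $Y'$. To see this, note that consecutive points of a line have images at most $C+c$ apart. Since $\mathcal{T}$ is a tree, $[q(x),q(y)]$ lies in the $(C+c)$-neighborhood of $q(Y)$, and likewise for $Y'$. So (F4) bounds the length of $[q(x),q(y)]\cap[q(x'),q(y')]$.

Given a large $K$, choose powers $b_{i,r}$ of $h_{i,r}$ with $K\leq d(e,b_{i,r})\leq K+C$. Put $p_{i,r}=b_{i,1}\cdots b_{i,r}$, with $p_{i,0}=e$, and $u_i=p_{i,20}$. The pair $(g,gu_i)$ is the concatenation of the $20$ \emph{blocks} $(gp_{i,r-1},gp_{i,r})$. The $r$th block lies on the line $gp_{i,r-1}\langle h_{i,r}\rangle$. These $20$ lines are distinct, so by additivity
\[
d(g,gu_i)\geq20K-400\theta.
\]
Now let $(g,i)\neq(g',i')$. A block of $(g,i)$ and a block of $(g',i')$ have the same line only if $i=i'$ and the blocks have the same number $r$. In that case the nontrivial element $g'g^{-1}$ stabilizes the line. So this happens for at most one $r$, and
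\[
|\langle g,gu_i;g',g'u_{i'}\rangle|\leq K+C+400\theta.
\]
The lemma follows with $\ell=3K/2$ once $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Take $\ell$ and $U=\{u_1,\dots,u_n\}$ from Lemma \ref{lem:segments}. The $u_i$ are distinct by that lemma. Let $F,A\subseteq\Delta$ be finite. Choose a root $o\in\mathcal{T}$. Write $|x|=d_{\mathcal{T}}(o,x)$ for the \emph{depth} of $x$, and $x\preceq y$ if $x\in[o,y]$.

For $\sigma=(f,i)\in F\times\{1,\dots,n\}$ put $x_\sigma=q(f)$ and $y_\sigma=q(fu_i)$. Let $t_\sigma$ be the point of $[x_\sigma,y_\sigma]$ closest to $o$, and let $z_\sigma$ be the point of this segment at distance $2\ell$ from $y_\sigma$. Call $\sigma$ \emph{descending} if $d_{\mathcal{T}}(x_\sigma,t_\sigma)\leq\ell$. Two non-descending pairs with the same $f$ would share an initial part of $[q(f),o]$ of length greater than $\ell$. So at most $|F|$ pairs are not descending. For descending $\sigma$ we have
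\begin{equation}\label{eq:desc}
t_\sigma\preceq x_\sigma,\qquad t_\sigma\preceq z_\sigma,\qquad |t_\sigma|\geq|x_\sigma|-\ell,\qquad |z_\sigma|\geq|t_\sigma|+9\ell.
\end{equation}
Call a descending $\sigma$ \emph{blocked} if $z_\sigma\preceq z_{\sigma'}$ for some descending $\sigma'\neq\sigma$.

\begin{claim}
At most $|F|$ pairs are blocked.
\end{claim}

\begin{proof}[Proof of Claim]
For each blocked $\sigma$, choose such a $\sigma'$ with $|z_{\sigma'}|$ minimal. We show that the first coordinate of $\sigma'$ determines $\sigma$.

The segments $[t_\sigma,z_\sigma]$ and $[t_{\sigma'},z_{\sigma'}]$ both lie in $[o,z_{\sigma'}]$, and they intersect in length at most $\ell$. By \eqref{eq:desc} this forces
\begin{equation}\label{eq:block}
|z_\sigma|\leq|t_{\sigma'}|+\ell\leq|x_{\sigma'}|+\ell.
\end{equation}
It follows that $[o,z_\sigma]$ and $[o,x_{\sigma'}]$ agree up to depth $|z_\sigma|-\ell$. In particular, the segment of $\sigma$ contains the part of $[o,x_{\sigma'}]$ between depths $|z_\sigma|-9\ell$ and $|z_\sigma|-\ell$.

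Suppose that $\sigma_1\neq\sigma_2$ are blocked and that $\sigma_1'$ and $\sigma_2'$ have the same first coordinate. Put $x=x_{\sigma_1'}=x_{\sigma_2'}$ and $z_j=z_{\sigma_j}$, and assume $|z_1|\leq|z_2|$. The two parts of $[o,x]$ just described intersect in length at most $\ell$, so $|z_1|\leq|z_2|-7\ell$. By \eqref{eq:block} and \eqref{eq:desc},
\[
|z_1|\leq|x|-6\ell\leq|t_{\sigma_1'}|.
\]
Both $z_1$ and $t_{\sigma_1'}$ lie on $[o,z_{\sigma_1'}]$, so $z_1\preceq t_{\sigma_1'}\preceq x$. Since $[o,z_2]$ and $[o,x]$ agree up to depth $|z_2|-\ell\geq|z_1|$, we get $z_1\preceq z_2$. But
\[
|z_2|\leq|x|+\ell<|x|+8\ell\leq|z_{\sigma_1'}|,
\]
which contradicts the choice of $\sigma_1'$.
\end{proof}

Let $\Sigma$ be the set of descending pairs that are not blocked. It omits at most $2|F|$ pairs, and the sets $\{y\in\mathcal{T}:z_\sigma\preceq y\}$, for $\sigma\in\Sigma$, are pairwise disjoint.

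Now put
\[
A(i)=\{g\in A:(u_i^{-1},g)_e\leq\ell+2c\}.
\]
Each $g\in A$ belongs to $A(i)$ for all but at most one $i$. Indeed, if $g$ were in neither $A(i)$ nor $A(j)$, with $i\neq j$, then the segments indexed by $(u_i^{-1},i)$ and $(u_j^{-1},j)$ would share an initial part of $[q(e),q(g)]$ of length greater than $\ell$.

Let $\sigma=(f,i)\in\Sigma$ and $g\in A(i)$. By left invariance $(f,fu_ig)_{fu_i}=(u_i^{-1},g)_e$, so in $\mathcal{T}$ we have
\[
(x_\sigma,q(fu_ig))_{y_\sigma}\leq\ell+4c<2\ell.
\]
Thus the geodesic from $x_\sigma$ to $q(fu_ig)$ contains $[x_\sigma,z_\sigma]$. It moves away from the root along $[t_\sigma,z_\sigma]$, and so continues to do so. Hence $z_\sigma\preceq q(fu_ig)$. The sets $fu_iA(i)$, for $(f,i)\in\Sigma$, are therefore pairwise disjoint, and
\[
|FUA|\geq\sum_{(f,i)\in\Sigma}|A(i)|\geq|F|\sum_{i=1}^n|A(i)|-2|F||A|\geq(n-3)|F||A|.\qedhere
\]
\end{proof}

\end{document}
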